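# A calibration proof of Fuglede's theorem in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massenz, Monti and Pozuelo proved a quadratic stability inequality for normal graphs over the Pansu sphere, using a Riemannian approximation with uniform second-variation estimates. We give a short proof by inserting one explicit vector field into the definition of perimeter. The graph function is never differentiated, so all hypotheses on its derivatives can be dropped.

## 1. Introduction

### Setting

Write points of $\mathbb H^1=\mathbb C\times\mathbb R$ as $(z,t)$, with $z=x+iy=re^{i\theta}$, and let $Z=\{r=0\}$. Fix $\tau>0$ and put
$$X=\partial_x+\tau y\,\partial_t,\qquad Y=\partial_y-\tau x\,\partial_t .$$
A vector field $\xi=\xi_1X+\xi_2Y$ is called *horizontal*. Its Euclidean divergence is $X\xi_1+Y\xi_2$. Let $\langle\cdot,\cdot\rangle$ be the scalar product that makes $X,Y$ orthonormal. We write $|E|$ for Lebesgue measure. The horizontal perimeter is
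$$P(E)=\sup\Big\{\int_E\operatorname{div}\xi:\ \xi\in C_c^\infty\text{ horizontal},\ \langle\xi,\xi\rangle\le1\Big\}.$$

The Pansu ball is
$$B=\Big\{r<1,\ |t|<\tfrac\tau2\big(r\sqrt{1-r^2}+\arccos r\big)\Big\}.$$
Its profile has derivative $-\tau r^2/\sqrt{1-r^2}$, so $B$ is convex and $S=\partial B$ is of class $C^1$. Let $A$ be the perimeter measure of $B$. Away from its two poles, $S$ is smoothly parametrised by
$$p(\varphi,\theta)=\Big(e^{i\theta}\cos\varphi,\ \tfrac\tau2(\varphi+\sin\varphi\cos\varphi)\Big),\qquad |\varphi|<\tfrac\pi2 .\tag{1.1}$$

The *normal geodesic* $v\mapsto\Psi(p,v)$ is the horizontal curve with $\Psi(p,0)=p$ whose projection to $\mathbb C$ has velocity
$$e^{i(\theta-\varphi-2v\tan\varphi)}.\tag{1.2}$$
This is the flow $\Psi_0$ of [8], written in the coordinates (1.1). In the backward and forward directions, it first reaches $Z$ at the times
$$t^-(p)=-|\varphi|\cot|\varphi|,\qquad t^+(p)=(\pi-|\varphi|)\cot|\varphi|.$$
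On the equator these mean $-1$ and $+\infty$. At the poles we set $t^\pm=0$ and $\Psi(p,0)=p$.

### Previous results

The following analogue of Fuglede's theorem [5] is the main result of Massenz, Monti and Pozuelo. Here $\nabla$ denotes the Euclidean tangential gradient, and $\nabla_S$ the horizontal tangential gradient.

**Theorem 1** ([8, Theorem 1.1]). *Given $\gamma\in(0,2]$ and $L>0$, there are $\delta,C>0$ with the following property. Let $u:S\to\mathbb R$ be continuous and piecewise $C^2$. Suppose that, for some $\varrho\ge0$:*

- *(H1) $u\in\{t^-,t^+\}$ where $r\le\varrho$;*
- *(H2) $t^-<u<t^+$ where $r>\varrho$;*
- *(H3) $\varrho\le\delta$, and $|u|/r+|\nabla u|+r|\nabla^2u|\le\delta$ where $r>\varrho$;*
- *(H4) $u^2\le L\,r^\gamma\int_Su^2\,dA$ on $S$;*
- *(H5) $|\nabla u|^2\le L\int_S\|\nabla_Su\|^2\,dA$ where $r>\varrho$;*
- *(H6) $|B^u|=|B|$, where $B^u$ is the region enclosed by $S^u=\{\Psi(p,u(p)):p\in S,\ r(p)\ge\varrho\}$.*

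*Then $P(B^u)-P(B)\ge C\,|B^u\triangle B|^2$.*

Throughout, the region *enclosed* by a compact set is the union of the bounded components of its complement.

To my knowledge, the proof in [8] is the only one in the literature. It approximates $S$ by Riemannian spheres of constant mean curvature. It then proves that their second variations are uniformly coercive and uniformly continuous. This requires long estimates for the normals of the perturbed spheres and their derivatives, and a cancellation of singular curvature terms.

Several related results are known. Hurtado and Rosales [7] proved second-order stability of $S$. Ritoré [9] proved by calibration that $B$ is minimal in a class of sets contained in a vertical cylinder. Franceschi, Leonardi and Monti [4] obtained quantitative inequalities under a cylinder constraint. Normal graphs, however, may leave the cylinder. Chen, Kao and Lien [1] have posted a proof of Pansu's conjecture that $B$ is isoperimetric. Their inequality gives $P(B^u)\ge P(B)$, without a remainder term.

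### What is new

We prove the following stronger statement, which involves no derivatives of $u$.

**Theorem 2.** *Given $\gamma\in(0,2]$ and $L>0$, there are $\delta_0,C_1,C_2>0$ with the following property. Let $u:S\to\mathbb R$ be continuous, with $\|u\|_\infty\le\delta_0$, and suppose that (H4) holds. Let $E$ be the region enclosed by $\Sigma=\{\Psi(p,u(p)):p\in S\}$. Then*
$$P(E)-P(B)-2\big(|E|-|B|\big)\ \ge\ C_1\int_Su^2\,dA\ \ge\ C_2\,|E\triangle B|^2 .$$

By (H4), $u$ vanishes at the poles, so $\Sigma$ is well defined.

*Proof that Theorem 2 implies Theorem 1.* Take $\delta=\min\{1/2,\delta_0/4\}$. Where $r>\varrho$, (H3) gives $|u|\le\delta$. Where $r\le\varrho\le\delta$, (H1) gives $|u|\le\pi r/\sqrt{1-r^2}\le4\delta$. So Theorem 2 applies.

By (H1), $S^u\subset\Sigma\subset S^u\cup Z$. Removing a line does not disconnect a connected open subset of $\mathbb R^3$, so $E\setminus Z=B^u\setminus Z$. Thus $E$ and $B^u$ differ by a null set, and (H6) gives the result. ∎

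To prove Theorem 2, we extend the horizontal normal of $S$ to a unit horizontal field $\xi$ near $S$. The perimeter deficit is then bounded below by an integral of $\operatorname{div}\xi-2$. Near the poles we use Ritoré's field [9], whose divergence is exactly $2$, so the singular points require no estimates. Elsewhere we make the divergence increase across $S$, except on two thin bands whose contribution is controlled by (H4).

Comparison arguments of this kind come from the method of subcalibrations [3, 2, 4]; see also [6] for a calibration approach in Euclidean space. The new ingredient is the field (2.3). The proof uses no result from the cited papers.

## 2. The vector field

The map $(z,t)\mapsto(z,t/\tau)$ carries $X,Y,B,\Psi$ to the corresponding objects for $\tau=1$. It divides volume, $P$ and $A$ by $\tau$. After replacing $L$ by $\tau L$, we may therefore assume in Theorem 2 that $\tau=1$.

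Write $c=\cos\varphi$ and $s=\sin\varphi$. On the slab $|t|<\pi/4$ we use $\varphi$ as a coordinate in place of $t$, through $t=\frac12(\varphi+sc)$. Then $dt/d\varphi=c^2$, and $S$ has the equation $r=c$.

Off $Z$, an orthonormal horizontal frame is
$$\partial_r=\frac{xX+yY}{r},\qquad W=\frac{yX-xY}{r}=r\,\partial_t-\frac1r\,\partial_\theta .$$
By (1.1), the outward Euclidean vector area element of $S$ is $c\,(c^2\partial_r+s\,\partial_t)\,d\varphi\,d\theta$. The divergence theorem therefore gives, for every smooth horizontal field $\eta$,
$$\int_B\operatorname{div}\eta=\int_S\langle\eta,\nu\rangle\,dA,\qquad\text{where}\quad \nu=c\,\partial_r+sW,\quad dA=c^2\,d\varphi\,d\theta. \tag{2.1}$$

By (1.2), $\partial_v\Psi(p,0)=\nu$. Let $J$ be the absolute Jacobian of $\Psi$ in the variables $(\varphi,\theta,v)$. The vectors $\nu$ and $c^{-1}\partial_r$ both have flux $c^2\,d\varphi\,d\theta$ through $S$. Hence
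$$J(p,0)=c^2,\qquad \nu-c^{-1}\partial_r\ \text{ is tangent to }S. \tag{2.2}$$

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$, $\chi=0$ on $[2,\infty)$ and $|\chi'|\le2$. For a parameter $0<\mu\le1/4$, define
$$\begin{aligned}
\xi&=\cos\alpha\;\partial_r+\sin\alpha\;W,\\
\alpha&=\chi(r/\mu)\,\operatorname{sgn}(t)\arccos r+\big(1-\chi(r/\mu)\big)\big(\varphi+\mu(r-c)\tan\varphi\big).
\end{aligned}\tag{2.3}$$
The first term of $\alpha$ is present only for $r\le2\mu$, where $t\ne0$ on $S$. The second is present only for $r\ge\mu$, where $|t|<\pi/4$ on $S$. So there is an open neighbourhood $U$ of $S$ such that $\xi$ is a smooth unit horizontal field on $U\setminus Z$.

On $S$, both of the interpolated angles equal $\varphi$. Thus $\xi=\nu$ on $S\setminus Z$, and
$$k(\varphi):=\alpha_r\big|_{r=c}=-\frac{\chi(c/\mu)}{s}+\big(1-\chi(c/\mu)\big)\frac{\mu s}{c}. \tag{2.4}$$
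Define
$$q(\varphi)=(ck)'-k^2 .$$

**Lemma 3.** *We have $\operatorname{div}\xi=2$ on $U\cap\{0<r<\mu\}$. On $S\setminus Z$,*
$$\operatorname{div}\xi=2,\qquad \partial_r\operatorname{div}\xi=q/c .$$
*In particular, $q=0$ where $c<\mu$.*

*Proof.* Since $\alpha$ does not depend on $\theta$,
$$\operatorname{div}\xi=r^{-1}\partial_r(r\cos\alpha)+r\,\partial_t(\sin\alpha).$$
For $r<\mu$ we have $\cos\alpha=r$ and $\sin\alpha=\pm\sqrt{1-r^2}$, so this equals $2$.

In the coordinates $(r,\varphi)$, the same formula reads
$$\operatorname{div}\xi=\frac{\cos\alpha}{r}-\alpha_r\sin\alpha+\frac{r\cos\alpha}{c^2}\,\alpha_\varphi .$$
Differentiating the identities $\alpha(\cos\varphi,\varphi)=\varphi$ and $\alpha_r(\cos\varphi,\varphi)=k(\varphi)$ gives, on $S$,
$$\alpha_\varphi=1+sk,\qquad \alpha_{r\varphi}-s\,\alpha_{rr}=k'.$$
Hence on $S$ we have $\operatorname{div}\xi=1-sk+(1+sk)=2$, and
$$\begin{aligned}
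\partial_r\operatorname{div}\xi&=-\frac{1+sk}{c}-\big(s\,\alpha_{rr}+ck^2\big)+\Big(\alpha_{r\varphi}+\frac{(1-sk)(1+sk)}{c}\Big)\\
&=k'-\frac{sk+k^2}{c}=\frac qc .\qquad ∎
\end{aligned}$$

**Lemma 4.** *One can choose $\mu=\mu(\gamma,L)$ so that every continuous $u$ satisfying (H4) obeys*
$$\iint q\,u^2\,d\varphi\,d\theta\ \ge\ \frac\mu2\,D,\qquad\text{where }D=\int_Su^2\,dA .$$

*Proof.* Where $c\ge2\mu$, (2.4) gives $q=\mu c-\mu^2s^2/c^2$.

Where $c\le2\mu$, we have $s^2\ge3/4$. Also $\mu/c\le1$ wherever $\chi(c/\mu)\ne1$. So (2.4) gives $k^2\le4/3$. With $\chi$ and $\chi'$ evaluated at $c/\mu$,
$$(ck)'=\frac{\chi}{s^2}+(1-\chi)\mu c+\Big(\frac c\mu+s^2\Big)\chi'\ \ge\ \mu c-6 .$$

Since $0<1+\gamma/2\le2$, in both cases
$$q\ \ge\ \mu c-8\min\{1,(2\mu/c)^2\}\ \ge\ \mu c^2-8\,(2\mu/c)^{1+\gamma/2}.$$
Multiply by $u^2$ and integrate, using $u^2\le Lc^\gamma D$ in the negative term:
$$\iint q\,u^2\,d\varphi\,d\theta\ \ge\ \mu D-8(2\mu)^{1+\gamma/2}LD\iint c^{\gamma/2-1}\,d\varphi\,d\theta .$$
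The last integral is finite because $\gamma>0$. So the negative term is at most $\mu D/2$ in size when $\mu$ is small in terms of $\gamma$ and $L$. ∎

Fix this $\mu$, and with it $\xi$ and $U$.

**Lemma 5.** *If $E$ is measurable and $E\triangle B$ lies in a compact subset of $U$, then*
$$P(E)-P(B)-2\big(|E|-|B|\big)\ \ge\ \int(\mathbf 1_E-\mathbf 1_B)(\operatorname{div}\xi-2).$$

*Proof.* For $0<\varepsilon<\mu/2$, put
$$\xi_\varepsilon=\cos\alpha\,\partial_r+\big(1-\chi(r/\varepsilon)\big)\sin\alpha\,W .$$
Near $Z$ this field equals $r\partial_r=xX+yY$, so it is smooth on $U$. Its length is at most $1$. Off $Z$ it has the same divergence as $\xi$, because fields of the form $b(r)W$ are divergence free.

Take $\zeta\in C_c^\infty(U;[0,1])$ equal to $1$ near $S\cup\overline{E\triangle B}$. By the definition of $P$ and (2.1),
$$P(E)\ge\int_E\operatorname{div}(\zeta\xi_\varepsilon)=\int_S\langle\xi_\varepsilon,\nu\rangle\,dA+\int(\mathbf 1_E-\mathbf 1_B)\operatorname{div}\xi .$$
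As $\varepsilon\to0$, the integral over $S$ tends to $A(S)=P(B)$. Subtracting $2(|E|-|B|)$ gives the claim. ∎

## 3. Proof of Theorem 2

Put $h=\|u\|_\infty$ and $D=\int_Su^2\,dA$. By (H4),
$$h^2\le LD. \tag{3.1}$$
All distances below are Euclidean. Along a normal geodesic, $|\dot z|=1$ and $|\dot t|\le|z|$. Hence
$$|\Psi(p,v)-p|\le3|v|\qquad\text{for }|v|\le1. \tag{3.2}$$

**Step 1: a collar away from the poles.** Let
$$K=S\cap\{r\ge\mu/2\},\qquad K'=S\cap\{r\ge\mu/4\}.$$
The map $\Psi$ is smooth on $(S\setminus Z)\times\mathbb R$, with $\Psi(p,0)=p$ and $J(p,0)>0$. By the inverse function theorem and compactness, there is $a\in(0,\mu/24]$ such that $\Psi$ maps a neighbourhood of $K'\times[-a,a]$ diffeomorphically onto an open subset of $U\setminus Z$.

Let $N$ be the closed $3h$-neighbourhood of $S$. If $\delta_0<a$ is small enough, depending only on the choices already made, then
$$N\subset U,\qquad N\subset\{r<\mu\}\cup\Psi(K\times[-a,a]),\qquad N\cap\Psi(K\times\{\pm a\})=\emptyset. \tag{3.3}$$
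Indeed, the right-hand sides of the two inclusions are neighbourhoods of $S$, and $\Psi(K\times\{\pm a\})$ is compact and disjoint from $S$.

**Step 2: the position of $E$.** We claim that
$$E\triangle B\subset N, \tag{3.4}$$
and that, for $p\in K$ and $|v|\le a$,
$$\Psi(p,v)\in B\iff v<0,\qquad \Psi(p,v)\in E\iff v<u(p). \tag{3.5}$$

By (3.2), the homotopy $p\mapsto\Psi(p,\lambda u(p))$, $0\le\lambda\le1$, stays in $N$. It is continuous also at the poles, where $u$ vanishes. So the map $p\mapsto\Psi(p,u(p))$ has winding number $1$ about each point of $B\setminus N$, and these points lie in $E$. Each point outside the convex set $B\cup N$ is joined to infinity by a ray missing $N\supset\Sigma$, so it does not lie in $E$. This proves (3.4).

Now fix $p\in K$. Suppose that $\Psi(p,v)=\Psi(p',v')$, with $p'\in S$ and $|v|,|v'|\le a$. By (3.2), $|p-p'|\le6a\le\mu/4$. So $p'\in K'$, and therefore $(p',v')=(p,v)$.

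It follows that the arc $\Psi(p,[-a,a])$ meets $S$ only at $v=0$, and meets $\Sigma$ only at $v=u(p)$. It crosses $S$ outwards, which gives the first equivalence in (3.5). By (3.3) and (3.4), its initial point lies in $E$ and its final point does not. This gives the second equivalence.

**Step 3: the estimate.** On $K\times[-a,a]$ consider the smooth function
$$g(p,v)=J(p,v)\,\big((\operatorname{div}\xi)(\Psi(p,v))-2\big),$$
which does not depend on $u$. By Lemma 3, $\operatorname{div}\xi$ is constant along $S$. Together with (2.2), that lemma gives
$$g(p,0)=0,\qquad \partial_vg(p,0)=c^2\,\nu(\operatorname{div}\xi)=c\,\partial_r\operatorname{div}\xi=q .$$
By Taylor's formula, there is $M=M(\gamma,L)>0$ such that $|g(p,v)-qv|\le Mv^2$.

Apply Lemma 5. By (3.3), (3.4) and Lemma 3, its integrand vanishes almost everywhere outside $\Psi(K\times[-a,a])$. Change variables by $\Psi$ and use (3.5). Since $q=0$ outside $K$, we obtain
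$$\begin{aligned}
P(E)-P(B)-2\big(|E|-|B|\big)&\ \ge\ \iint_K\int_0^{u(p)}g(p,v)\,dv\,d\varphi\,d\theta\\
&\ \ge\ \frac12\iint q\,u^2\,d\varphi\,d\theta-\frac{2\pi^2}{3}Mh^3\\
&\ \ge\ \Big(\frac\mu4-7MLh\Big)D .
\end{aligned}$$
The last line uses Lemma 4 and (3.1). If also $\delta_0\le\mu/(56ML)$, this is the first inequality of Theorem 2, with $C_1=\mu/8$.

Finally, $S$ is a compact $C^1$ surface, so $|N|\le C_0h$ for an absolute constant $C_0$. By (3.4) and (3.1),
$$|E\triangle B|^2\le C_0^2h^2\le C_0^2LD .$$
This is the second inequality, with $C_2=\mu/(8C_0^2L)$. ∎
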